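# The symmetry conjecture for multi-wave solutions: a general proof and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou conjectured that, on an $n$-wave solution of an integrable system, all $K$-symmetries and $\tau$-symmetries are linear combinations of wave parameter translations. We prove a criterion that decides this for every nonresonant system and every $n$-wave family with a linear limit. It gives the conjecture for solitons, breathers and complexitons, in any number of components and dimensions. It also gives the conjecture for $n$-periodic waves of reversible or conservative hierarchies. For reversible scalar equations, we show that $n+1$ local symmetries produce these periodic waves as convergent series with $3n+1$ parameters. For periodic families with no linear limit but with free wave numbers and frequencies, we prove that only finitely many symmetries are independent. No Lax pair is used. Finally, the $\tau$-part of the conjecture is false without restrictions: it fails for the Sharma–Tasso–Olver equation and for the KdV equation.

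## 1. Introduction

A recursion operator $\Phi$ [1] of an integrable system generates two infinite sets of symmetries,

$$K_j=\Phi^ju_x,\qquad \tau_j=\Phi^j\tau_0,\qquad \tau_0=\alpha tu_t+\beta xu_x+\gamma u,\qquad j\ge0. \tag{1}$$

Only the first few have an evident physical meaning. Lou [2] proposed a meaning for all of them, and for the symmetries $\Phi^ju_t$.

**Conjecture** [2]. *Let $u(\xi_1,\dots,\xi_n)$, $\xi_i=k_ix+\omega_it+c_i$, be an $n$-wave solution of a symmetry integrable system, with $k_i$ and $c_i$ arbitrary. On this solution, the symmetries (1) are linear combinations of the derivatives of $u$ with respect to $c_i$, $k_i$ and any further wave parameters.*

We address four problems raised by this conjecture.

**Problem 1:** *Solitons of a general system.*
The conjecture was tested on solitons of the KdV and Burgers equations in [2]. Later work treats the modified KdV equation [3], the AKNS system [4], and the KP, mKP, BKP and CKP equations [5, 6], each by a separate calculation. Earlier, Fuchssteiner and Oevel [7] described the tangent spaces of multi-soliton manifolds for hereditary recursion operators in 1+1 dimensions. Theorem 2 needs no hereditary property, and its first part needs no recursion operator and holds in any dimension.

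**Problem 2:** *Periodic waves and completeness.*
For the KdV and KP equations, the action of both sets of symmetries on algebro-geometric solutions is known from the spectral curve [8–10]. For general equations, completeness of the parameter derivatives is imposed as a hypothesis in multi-phase Whitham theory [11]. Theorems 1 and 3 prove such completeness, and the conjecture, from conditions on the dispersion relation and the hierarchy.

**Problem 3:** *Constructing the waves from the symmetries.*
In [2], symmetry constraints were solved by computer algebra for up to four solitons. Theorem 4 solves them for every $n$, with periodic parameters included, for all reversible scalar hierarchies.

**Problem 4:** *The range of validity.*
For periodic families that need not be connected to linear waves, Theorem 5 proves that the symmetries have finite rank. Theorem 6 shows that the full conjecture can fail.

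Section 2 proves the basic criterion. Sections 3 and 4 apply it to solitons and to periodic waves, and Section 5 constructs the latter. Sections 6 and 7 deal with Problem 4, and Section 8 summarizes.

## 2. Completeness of the parameter translation symmetries

### 2.1. Regular $n$-waves

Let $E[u]=0$ be a system of $q$ equations for $q$ unknowns, in the variables $X=(X',t)$, where $X'=(x,\dots)\in\mathbb C^{d-1}$. We assume that $E$ is *local*: it is a holomorphic function of finitely many derivatives of $u$, with no explicit dependence on $X$. A symmetry of a solution $u$ is a solution of the linearized equation $L\sigma=0$.

Let $u^0(b)$ be a family of constant solutions with $r\ge0$ parameters $b_s$. Let $A(\kappa)$ be the matrix symbol of the linearization at $u^0(b)$. Put

$$\xi_i=k_i\cdot X'+\omega_it+c_i,\qquad y_i=e^{\xi_i},\qquad z_i=m_ie^{-\xi_i}.$$

A *regular $n$-wave of periodic type* is a family of solutions

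$$u=U(y,z;k,b)=u^0(b)+\sum_i(e_iy_i+\tilde e_iz_i)+\cdots,\qquad \omega_i=\Omega_i(k_i,b)+O(m). \tag{2}$$

Here $U$ and $\omega$ are holomorphic for small $y,z,m$ and for $(k,b)$ in a connected open set. The nonzero vectors $e_i,\tilde e_i$ depend only on $(k_i,b)$. The $m_i$ are the periodic parameters. The model is the theta series

$$\sum_{l\in\mathbb Z^n}\exp\Big(l\cdot\xi+\sum_{i<j}B_{ij}l_il_j\Big)\prod_im_i^{l_i(l_i-1)/2},$$

which is a power series in $y$ and $z$.

A regular $n$-wave of *soliton type* is defined in the same way, with $z,m,b$ absent and $u^0=0$. In this case all series are taken without constant term. This type contains Hirota's $n$-soliton solutions and, for complex $k_i$, breathers and complexitons.

The monomial $y^\mu z^\nu$ has *degree* $|\mu|+|\nu|$ and *weight* $l=\mu-\nu$. The weights $0$ and $\pm\varepsilon_i$, where $\varepsilon_i$ are the unit vectors, are called *resonant*. With $\kappa_i=(k_i,\Omega_i)$, we assume:

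- **(H1)** $\Omega_i$ is a simple root of $\det A(k_i,\cdot)$. In the periodic type, $-\Omega_i$ is also a simple root of $\det A(-k_i,\cdot)$.
- **(H2)** For each nonresonant weight $l$, the function $\det A(\sum l_i\kappa_i)$ of $(k,b)$ is not identically zero.
- **(H3)** In the periodic type, the vectors $\partial u^0/\partial b_s$ form a basis of $\ker A(0)$.

Condition (H2) is easy to check when no $\Omega_i$ is affine in $k_i$. If $l$ has two nonzero entries, the map $k\mapsto\sum l_i\kappa_i$ is a submersion wherever the two corresponding gradients $\nabla\Omega_i$ differ. Its image then has interior points, so the polynomial $\det A$ cannot vanish on it.

It remains to check that $\det A(s\kappa_i)\not\equiv0$ for integers $|s|\ge2$. For a scalar evolution equation with linear part of order $N\ge2$, this follows from $s^N\ne s$. It is equally immediate for the AKNS, Boussinesq, sine-Gordon and KP equations.

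We call $(k,b)$ *generic* if all determinants in (H2) are nonzero and the $x$-components of the $k_i$ satisfy a Diophantine condition $|l\cdot k|\ge C|l|^{-s}$ for $l\ne0$. Almost every point is generic, also among real or imaginary $k$. The Diophantine condition serves only to make termwise integration in $x$ converge.

### 2.2. The criterion

Let $\mathcal R$ be the ring of convergent power series in $(y,z)$. Its weight-zero subring $\mathcal R_0$ consists of the series in $m_i=y_iz_i$; in the soliton type, $\mathcal R_0=\mathbb C$. Elements of $\mathcal R_0$ are constant on each solution.

Since $c$ and $m$ are arbitrary, we treat $X,y,z$ as independent variables. With $\partial_i=y_i\partial_{y_i}-z_i\partial_{z_i}$, the parameter translation symmetries are

$$\begin{aligned}
u_{c_i}&=\partial_iU, & u_{k_i}&=U_{k_i}+X'u_{c_i}+t\sum_j\omega_{j,k_i}u_{c_j},\\
m_iu_{m_i}&=z_iU_{z_i}+t\sum_jm_i\omega_{j,m_i}u_{c_j},\qquad & u_{b_s}&=U_{b_s}+t\sum_j\omega_{j,b_s}u_{c_j}.
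\end{aligned} \tag{3}$$

There is one $u_{k_i}$ for each component of $k_i$. All of these have the form

$$\sigma=V+\sum_i\ell_i(X)\,u_{c_i},\qquad V\in\mathcal R^q, \tag{4}$$

where the $\ell_i$ are linear forms with coefficients in $\mathcal R_0$.

**Theorem 1.** *Assume (H1)–(H3), and let $(k,b)$ be generic. A symmetry of a regular $n$-wave is an $\mathcal R_0$-linear combination of the symmetries (3) if and only if it has the form (4). The combination is unique.*

*Proof.* Only sufficiency and uniqueness need proof. Subtracting multiples of the $u_{k_i}$, we may assume

$$\sigma=V+t\sum_i\lambda_iu_{c_i},\qquad \lambda_i\in\mathcal R_0 .$$

Write the parts of $V$ of weights $\varepsilon_i,-\varepsilon_i,0$ as $y_iV_i(m)$, $z_i\tilde V_i(m)$, $V_0(m)$. Choose covectors with $\pi_ie_i=\tilde\pi_i\tilde e_i=1$, and covectors $\pi^0_s$ dual to the $\partial u^0/\partial b_s$. Define

$$\Pi\sigma=(\pi_iV_i,\ \tilde\pi_i\tilde V_i,\ \pi_s^0V_0)\in\mathcal R_0^{2n+r}.$$

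In the soliton type, keep only the first block. At $m=0$,

$$\Pi u_{c_i}=(\varepsilon_i,-\varepsilon_i,0),\qquad \Pi(m_iu_{m_i})=(0,\varepsilon_i,0),\qquad \Pi u_{b_s}=(*,*,\varepsilon_s).$$

These images therefore form a basis over $\mathcal R_0$. This proves uniqueness, and allows us to arrange $\Pi\sigma=0$ by a further subtraction. We claim that then $\sigma=0$.

Suppose not. The operator $L$ is the linearization at $u^0(b)$, taken with the frequencies $\Omega_i$, plus terms that raise the degree. So each monomial of lowest degree in $\sigma$, together with its coefficient, solves the constant coefficient equation.

Since $u_{c_i}=e_iy_i-\tilde e_iz_i+\cdots$, the lowest terms of the products $\lambda_iu_{c_i}$ cannot cancel each other. Thus $t$ occurs in lowest degree only at the weights $\pm\varepsilon_i$. There are three cases.

*Nonresonant weight.* The coefficient $f$ satisfies $A(\sum l_i\kappa_i)f=0$, so $f=0$.

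*Weight zero.* We have $A(0)f=0$ and $\pi_s^0f=0$ for all $s$. By (H3), $f=0$.

*Weight $\pm\varepsilon_i$.* For the plus sign, the coefficient is $f+\lambda te_i$ with $\pi_if=0$, and

$$A(\kappa_i)f+\lambda A_\omega(\kappa_i)e_i=0.$$

By (H1), $\ker A(\kappa_i)=\mathbb Ce_i$, and the adjugate of $A(\kappa_i)$ is $e_ig$ for a covector $g$ with $gA(\kappa_i)=0$. Jacobi's formula gives $gA_\omega e_i=\partial_\omega\det A\ne0$. Applying $g$ gives $\lambda=0$. Then $f\in\mathbb Ce_i$, so $f=0$. The minus sign is treated in the same way.

All coefficients of lowest degree vanish, a contradiction. ∎

The coefficients are found by inverting a matrix that is invertible for every $(k,b)$. So the identity extends to nongeneric parameters at which $\sigma$ is continuous. It extends from small $y,z$ to the whole solution by analytic continuation in $X$. Linear dependence means the vanishing of minors, so it also persists under analytic continuation in the parameters, wherever the symmetries (3) remain independent.

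## 3. Physical interpretations of the symmetries on multi-soliton solutions

Let $\mathcal N$ be the space of convergent series $\sum_{l\ne0}P_l(X)y^l$ with coefficients $P_l$ affine in $X$. For generic $k$, the total derivative $\partial_x$ is invertible on $\mathcal N$, and its inverse commutes with all total derivatives. We use this inverse for $\partial_x^{-1}$. When $\operatorname{Re}k_i>0$, it is integration from $x=-\infty$.

By a recursion operator we mean any operator built from local differential operators and $\partial_x^{-1}$ that maps symmetries to symmetries with this convention.

**Theorem 2.** *Consider a regular $n$-wave of soliton type satisfying (H1) and (H2), with $k$ generic.*

*(a) Every symmetry in $\mathcal N^q$ is a linear combination of the $u_{c_i}$ and $u_{k_i}$ with constant coefficients. It is determined by its terms of degree one.*

*(b) Let $d=2$, let $\Phi$ be a recursion operator, and let $\Phi^0$ be its symbol at $u=0$. Then $\Phi^0(\kappa_i)e_i=\varphi_i(k_i)e_i$ for scalar functions $\varphi_i$. For all $n$ and $j$,*

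$$K_j=\sum_ik_i\varphi_i^j\,u_{c_i},\qquad
\tau_j=\sum_i\Big[\beta k_i\varphi_i^j\,u_{k_i}+\big(\mu_i\varphi_i^j+\beta k_i(\varphi_i^j)'\big)u_{c_i}\Big], \tag{5}$$

*where $\mu_ie_i=\gamma e_i-\beta k_ie_i'$ and the prime denotes $d/dk_i$.*

*Proof.* (a) Write $\sigma=V+\sum_\nu X_\nu V^{(\nu)}$. The coefficient of $X_\nu$ in $L\sigma$ is $LV^{(\nu)}$, so each $V^{(\nu)}$ is a symmetry. By Theorem 1 it is a combination of the $u_{c_i}$. Hence $\sigma$ has the form (4), and Theorem 1 applies again.

The terms of degree one in $u_{c_i}$ and $u_{k_i}$ are $e_ie^{\xi_i}$ and $\partial_{k_i}(e_ie^{\xi_i})$. These are linearly independent, which gives the last assertion.

(b) The symmetry $\Phi u_{c_i}$ has degree-one part $\Phi^0(\kappa_i)e_ie^{\xi_i}$. Thus $\Phi^0(\kappa_i)e_i$ lies in $\ker A(\kappa_i)=\mathbb Ce_i$. Differentiating $\Phi^0(e_ie^{\xi_i})=\varphi_ie_ie^{\xi_i}$ in $k_i$ and using (a), we obtain

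$$\Phi u_{c_i}=\varphi_iu_{c_i},\qquad \Phi u_{k_i}=\varphi_iu_{k_i}+\varphi_i'u_{c_i}.$$

Comparing terms of degree one gives $\tau_0=\sum(\beta k_iu_{k_i}+\mu_iu_{c_i})$. Iteration gives (5). ∎

For hereditary $\Phi$, this action on the tangent space is the one studied in [7]. For the KdV equation we have $e_i=2k_i^2$, $\varphi_i=k_i^2$, $\beta=1$, $\gamma=2$, so

$$\tau_j=\sum_{i=1}^n\big(k_i^{2j+1}u_{k_i}+2jk_i^{2j}u_{c_i}\big).$$

This extends the two-soliton formulas of [2], up to $K$-symmetries that come from different constants of integration. Part (a) also covers the KP symmetries of [5] that vanish at $u=0$, in all orders.

## 4. Physical interpretations of the symmetries on multi-periodic waves

From now on $d=2$. On a periodic wave, $\partial_x^{-1}$ creates growing terms, so we need the structure of $\tau_j$.

We assume, as is usual, that $\Phi$ is weakly nonlocal:

$$\Phi\sigma=\mathcal D\sigma+\sum_aG_aw_a,\qquad dw_a=\eta_a(\sigma).$$

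Here $\mathcal D$ is a local differential operator and the $G_a$ are local symmetries. The one-forms $\eta_a(\sigma)$ are given by local linear differential operators in $\sigma$, and are closed when $\sigma$ is a symmetry.

We also assume that the hierarchy is local. This means that there is a space $\mathcal K$ of local symmetries, containing $u_x,u_t$ and the $G_a$, with the following property. For $K\in\mathcal K$, the forms $\eta_a(K)$ have local potentials, and with these potentials $\Phi K\in\mathcal K$. The KdV, modified KdV, Sawada–Kotera and Kaup–Kupershmidt hierarchies are standard examples [12].

**Lemma 1.** *Each $\tau_j$ is quasi-local, that is, of the form*

$$\tau=T+\sum_sw_sK^{(s)}, \tag{6}$$

*where $T$ is local, $K^{(s)}\in\mathcal K$, and each $dw_s$ is a closed local form.*

*Proof.* This holds for $\tau_0$, with $w_s=x,t$. Suppose that it holds for $\tau$, and let $h_{as}$ be the local potential of $\eta_a(K^{(s)})$. By the Leibniz rule,

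$$\eta_a(\tau)=d\Big(\sum_sw_sh_{as}\Big)+\tilde\eta_a,$$

where $\tilde\eta_a$ is local, and it is closed because $\eta_a(\tau)$ is. Also $\mathcal D\tau-\sum w_s\mathcal DK^{(s)}$ is local. Hence

$$\Phi\tau=\sum_sw_s\Phi K^{(s)}+\sum_aG_a\tilde w_a+\text{local terms},\qquad d\tilde w_a=\tilde\eta_a.\qquad∎$$

**Theorem 3.** *Consider a regular $n$-wave of periodic type satisfying (H1)–(H3), with $(k,b)$ generic.*

*(a) Every local symmetry is a linear combination of the $u_{c_i}$, $u_{m_i}$ and $u_{b_s}$.*

*(b) Assume one of the following conditions.*

- *(Reversibility.) For a constant matrix $R$ with $R^2=1$, we have $U(z,y)=RU(y,z)$, and each $K\in\mathcal K$ satisfies $K[Ru(-X)]=-RK[u](-X)$.*
- *(Conservation.) There are $n+r$ local densities, containing only $x$-derivatives, that are conserved by all flows in $\mathcal K$. Their weight-zero parts have a Jacobian with respect to $(m,b)$ that is a nonzero element of $\mathcal R_0$.*

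*Then every $K\in\mathcal K$ is a combination of the $u_{c_i}$ alone, and every $\tau_j$ is a combination of the symmetries (3). In particular, the conjecture holds.*

*Proof.* (a) A local symmetry lies in $\mathcal R^q$, so Theorem 1 applies. No $u_{k_i}$ occurs, because there is no term in $x$.

(b) The terms in $t$ must cancel in (a). So there is a unique representation

$$K[U]=\sum_i\alpha_i\partial_iU+\sum_i\beta_i(y_iU_{y_i}+z_iU_{z_i})+\sum_s\gamma_sU_{b_s},$$

with coefficients in $\mathcal R_0$.

In the reversible case, apply the involution $V(y,z)\mapsto RV(z,y)$. It changes the sign of $K[U]$ and of $\partial_iU$, and fixes the other terms. Hence $\beta_i=\gamma_s=0$.

In the conservative case, let $\rho_0$ be the weight-zero part of one of the densities $\rho[U]$. The derivative of $\rho$ along $K$ is a total $x$-derivative, so it has no part of weight zero. Therefore

$$\sum_i2\beta_im_i\,\partial_{m_i}\rho_0+\sum_s\gamma_s\,\partial_{b_s}\rho_0=0.$$

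The Jacobian condition again gives $\beta_i=\gamma_s=0$.

Now let $dw=\rho\,dx+J\,dt$ be a closed local form. Its components of weight $l$ satisfy $(l\cdot\omega)\rho_l=(l\cdot k)J_l$. Thus, up to a constant,

$$w=\rho_0x+J_0t+\sum_{l\neq0}\frac{\rho_l}{l\cdot k}. \tag{7}$$

Insert (7) into (6). Each $K^{(s)}$ is a combination of the $u_{c_i}$, so $\tau_j$ has the form (4). Theorem 1 completes the proof. ∎

## 5. Constructing multi-periodic waves from $K$-symmetries

We now show that the waves in Theorem 3 exist. Consider a scalar local equation $u_t=F[u]$. We call a local function *odd* if it changes sign under $x\to-x$. An odd function vanishes on constants.

Assume that $F$ is odd and has $n+1$ odd local symmetries $S_0,\dots,S_n$, of orders $M=M_0>M_1>\dots>M_n$. These may include $u_x$ and $F$. Let $\Omega$ and $P_j$ be the symbols of the linearizations of $F$ and $S_j$ at the constant $b$. Assume that at $b=b^0$ we have $\deg\Omega\ge3$ and $\deg P_j=M_j$. Put

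$$d_j(l)=\sum_il_iP_j(k_i)-P_j(l\cdot k).$$

Call $(k^0,b^0)$ *admissible* if two conditions hold there:

- The matrix $(P_j(k_i))_{i,j=1}^n$ is invertible.
- For each nonresonant $l$, some $d_j(l)$ with $0\le j\le n$ is nonzero.

Almost every $k^0$ is admissible. Indeed, the $P_j$ are linearly independent, and $d_0(l)\not\equiv0$ by the check of (H2) in Section 2.1.

**Theorem 4.** *Near an admissible point there is a unique regular $n$-wave of periodic type of the form*

$$U=b+\sum_i(y_i+z_i)+W,$$

*where $W$ contains only nonresonant weights. It satisfies (H1)–(H3), is symmetric under $y\leftrightarrow z$, and obeys*

$$S_j[U]=\sum_ia_{ji}u_{c_i},\qquad a_{ji}=P_j(k_i)+O(m). \tag{8}$$

*If $F$ and $b$ are real, $k$ is imaginary and $z=\bar y$, then $u$ is real and quasi-periodic in $x$ and $t$.*

Expansions in exponentials are classical [13]. Using commuting fields to remove small divisors is an idea from the normal form theory of ODEs [14, 15].

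*Proof.* **Step 1: the formal solution.** Suppose first that

$$\Delta(l)=\sum_il_i\Omega(k_i)-\Omega(l\cdot k)\neq0$$

for all nonresonant $l$. We solve $\sum\omega_i\partial_iU=F[U]$ degree by degree, keeping $U$ symmetric.

The exchange $y\leftrightarrow z$ changes the sign of every $\partial_i$, and $F$ is odd. So the error in each degree is antisymmetric. It therefore has no part of weight zero, and its part of weights $\pm\varepsilon_i$ is $g_i(m)(y_i-z_i)$. That part is removed by a unique correction of $\omega_i$.

The remaining terms are removed by a unique correction of $W$, obtained by dividing by $\Delta(l)$. This correction is symmetric because $\Delta$ is odd in $l$. All coefficients are meromorphic in $(k,b)$.

**Step 2: the constraints.** The series $S_j[U]$ is antisymmetric and solves $L\sigma=0$. Subtract $\sum a_{ji}(m)\partial_iU$ so as to remove its parts of weights $\pm\varepsilon_i$. The remainder is a symmetry with only nonresonant weights. Its lowest terms are annihilated by the nonzero numbers $\Delta(l)$, so it vanishes. This proves (8) formally.

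**Step 3: there are no small divisors.** Put

$$\delta(l)=\max_j|d_j(l)|,\qquad \langle l\rangle=1+|l|+|l\cdot k|^M.$$

We claim that, uniformly near $(k^0,b^0)$,

$$\langle l\rangle\le C\delta(l)\qquad\text{for all nonresonant }l. \tag{9}$$

By admissibility, there are combinations $Q_1,\dots,Q_n$ of $P_1,\dots,P_n$, with bounded coefficients, such that $Q_i(k_j)=\delta_{ij}$. The polynomial $Q_0=P_0-\sum P_0(k_i)Q_i$ vanishes at every $k_i$ and has the same leading term as $P_0$.

The corresponding combinations of the $d_j(l)$ are $l_i-Q_i(l\cdot k)$ and $-Q_0(l\cdot k)$. The second gives $|l\cdot k|^M\le C(1+\delta(l))$. The first then gives $|l|\le C(1+\delta(l))$. This proves (9) for all large $|l|$. The finitely many remaining $l$ are covered by admissibility and continuity.

**Step 4: convergence.** Majorize a series by taking absolute values of its coefficients and replacing every $y_i,z_i$ by one variable $s$. Write $\ll$ for coefficientwise inequality, and set

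$$g(s)=\sum_{\mu,\nu}\langle\mu-\nu\rangle\,|W_{\mu\nu}|\,s^{|\mu|+|\nu|}.$$

Then $\partial_iW\ll g$, and the $x$-derivatives of $U-b$ of orders $0,\dots,M$ are majorized by $C(s+g)$. So the nonlinear part $N_j=S_j[U]-P_j(\partial_x)(U-b)$ satisfies

$$N_j\ll B:=\frac{C(s+g)^2}{1-C(s+g)}.$$

Put $a'_{ji}=a_{ji}-P_j(k_i)$. The part of (8) of weight $\varepsilon_i$ says that $a'_{ji}y_i$ is the corresponding part of $N_j$. Hence $a'_{ji}\ll B/s$. The nonresonant part of (8) reads

$$d_j(\mu-\nu)W_{\mu\nu}=\Big(N_j-\sum_ia'_{ji}\partial_iW\Big)_{\mu\nu}.$$

By (9), $g\ll CB(1+g/s)$. For $h=g/s$, which vanishes at $s=0$, this becomes

$$h\ll\frac{Cs(1+h)^3}{1-Cs(1+h)}.$$

The corresponding equation has a holomorphic solution $H$ with $H(0)=0$, by the implicit function theorem. Induction on the degree gives $h\ll H$.

This bound is uniform on a dense set of parameters. The meromorphic coefficients of $U$ are therefore holomorphic near $(k^0,b^0)$ and obey the same bound there. So $U$ is holomorphic. So are $\omega_i$ and $a_{ji}$, since $\omega_iy_i$ and $a_{ji}y_i$ are the parts of weight $\varepsilon_i$ of $F[U]$ and $S_j[U]$.

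Conditions (H1)–(H3) hold because $A(k,\omega)=\omega-\Omega(k)$ and $\Omega(0)=0$.

Finally, let $F,b$ be real and $k$ imaginary. Conjugating the coefficients gives the formal solution at $-k$, and so does replacing $(U,\omega)$ by $(U,-\omega)$. By uniqueness, $U$ has real coefficients and $\omega$ is imaginary. The symmetry of $U$ then makes it real for $z=\bar y$. ∎

**Corollary.** *Let a scalar hierarchy as in Section 4 consist of odd flows of unbounded orders, with nonvanishing leading coefficients, and let the equation have order at least three. For every $n$ it has a $(3n+1)$-parameter family of $n$-periodic waves, on which the conjecture holds for almost all $(k,b)$. This includes the KdV, modified KdV, Sawada–Kotera and Kaup–Kupershmidt hierarchies.*

*Proof.* Combine Theorem 4 with Theorem 3(b), taking $R=1$. ∎

By (8), some nontrivial combination of $S_0,\dots,S_n$ vanishes on each of these waves. For KdV they are therefore finite-gap solutions [8, 9].

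## 6. Periodic waves without a linear limit

We now drop the expansion (2). Consider a polynomial system

$$u_t=F[u]=\Lambda\partial_x^Nu+f(u,\dots,\partial_x^{N-2}u),\qquad N\ge2, \tag{10}$$

where $\Lambda$ is a constant invertible diagonal matrix. In this section, local functions are polynomials.

Let $u=U(px+\nu t+c;p,\nu)$ be a family of solutions. We assume that $U$ is real-analytic on $\mathbb T^n\times\mathcal P$, where $\mathcal P\subset\mathbb R^{2n}$ is open. Thus both the wave numbers $p$ and the frequencies $\nu$ are free. No smallness is assumed.

**Theorem 5.** *(a) At every point of $\mathcal P$, the local symmetries and the quasi-local symmetries (6) span a finite-dimensional space.*

*(b) Let $q=1$, and let $K$ belong to a commuting hierarchy of local symmetries of the form $\partial_x^Mu+\text{lower order terms}$, with $M$ unbounded. Then $K[u]=\partial_su^s|_{s=0}$ for a family $u^s$ of periodic $n$-waves with the same $p$ and $\nu$. So the $K$-part of the conjecture holds, with $s$ as a further wave parameter.*

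*Proof.* **Step 1: complex parameters.** Fix $\zeta^*\in\mathcal P$. The family extends holomorphically to a complex ball $\mathcal B$ centered at $\zeta^*$.

The Fourier coefficients of a closed local form satisfy $(l\cdot\nu)\rho_l=(l\cdot p)J_l$. Since $p$ and $\nu$ are independent, $\rho_l$ is divisible by $l\cdot p$. Apply the maximum principle in the variable $p_i$ with the largest $|l_i|$. It bounds the quotient on a compact subset of $\mathcal B$ by a constant times the supremum of $|\rho_l|$ on a larger one. So the analogue of (7) converges throughout $\mathcal B$.

Every symmetry in (a) is therefore of the form $V_0+xV_1+tV_2$, with holomorphic maps $V_j:\mathcal B\to C^\infty(\mathbb T^n)^q$. These satisfy a triangular system

$$\mathcal LV_1=\mathcal LV_2=0,\qquad \mathcal LV_0=\mathcal MV_1-V_2. \tag{11}$$

Here $\mathcal L=\nu\cdot\partial_\theta-F'[U]$ acts on functions of the phases $\theta\in\mathbb T^n$, and $\mathcal M$ is a differential operator.

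**Step 2: one point with finite-dimensional kernel.** Choose $\zeta^1=(p,(1+\mathrm i\epsilon)\nu)\in\mathcal B$. Take $p$ rational, and $\nu$ real with rationally independent components. Take $\epsilon$ real and such that

$$\gamma_a=\operatorname{Re}\frac{\mathrm i^N\Lambda_{aa}}{1+\mathrm i\epsilon}\ne0\quad\text{for all }a.$$

Let $\mathcal LV=0$ at $\zeta^1$, and put $v(x,t)=V(px+\nu t)$. This function determines $V$, is bounded with all its derivatives, and has a period $T$ in $x$. Its Fourier coefficients in $x$ satisfy

$$\dot v_{aj}=\mu_{aj}v_{aj}+g_{aj},\qquad \operatorname{Re}\mu_{aj}=\gamma_a(2\pi j/T)^N,\qquad \|g(t)\|_{L^2}\le C\|v(t)\|_{H^{N-2}}.$$

We use the spectral gap argument from the theory of inertial manifolds [16]. The numbers $s_{aj}=|\operatorname{Re}\mu_{aj}|^{1/N}$ form $q$ arithmetic progressions. So for some fixed $\delta>0$ there are arbitrarily large $\lambda$ at distance at least $\delta$ from all of them. For such $\lambda$,

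$$|s_{aj}^N-\lambda^N|\ge\delta\max(s_{aj},\lambda)^{N-1}.$$

Suppose that the finitely many $v_{aj}$ with $s_{aj}<\lambda$ vanish at $t=0$. Integrate their equations from $t=0$. Integrate the other equations from $t=+\infty$ if $\operatorname{Re}\mu_{aj}>0$, and from $t=-\infty$ otherwise. In both cases Young's inequality gives

$$\big\|e^{-\lambda^N|t|}v_{aj}\big\|_{L^2(\mathbb R)}\le|s_{aj}^N-\lambda^N|^{-1}\big\|e^{-\lambda^N|t|}g_{aj}\big\|_{L^2(\mathbb R)}.$$

Multiply by $(1+|j|)^{N-2}$ and sum the squares. The finite norm of $e^{-\lambda^N|t|}v$ in $L^2(\mathbb R;H^{N-2})$ is then at most $C/(\delta\lambda)$ times itself. For large $\lambda$, this forces $v=0$.

Hence $\ker\mathcal L$ has finite dimension $D$ at $\zeta^1$, and (11) has at most $3D$ independent solutions there.

**Step 3: return to $\zeta^*$.** Take $h$ holomorphic solutions of (11) that are independent at $\zeta^*$. Restrict them to the disc in which the complex line through $\zeta^1$ and $\zeta^*$ meets $\mathcal B$. Use a coordinate $s$ on it that vanishes at $\zeta^1$.

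Some $h\times h$ minor of their Fourier coefficients is nonzero at $\zeta^*$, so it vanishes to finite order at $s=0$. If a nontrivial constant combination of the solutions vanishes at $s=0$, divide it by $s$ and use it to replace one of the solutions occurring in it. This lowers the order of the minor by one.

After finitely many steps we obtain $h$ independent solutions at $\zeta^1$. So $h\le3D$, which proves (a).

**Step 4: the further parameter.** By (a), a combination $S=\partial_x^Mu+\cdots$ of members of the hierarchy, with $M>N$, vanishes on $U$. As in [8, 9], the flows of $u_x$, $F$ and $K$ induce commuting vector fields on the phase space $\mathbb C^M$ of the ODE $S=0$.

The map $\theta\mapsto(U,\partial_xU,\dots,\partial_x^{M-1}U)$ carries the linear flows $p$ and $\nu$ on $\mathbb T^n$ to the first two fields. Compose it with the time-$s$ flow of the third, which exists for small $s$ by compactness. The new map has the same property, and its first component gives $u^s$. ∎

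## 7. Counterexamples to the unrestricted conjecture

Condition (H2) cannot be omitted from Theorem 1. For $u_t=u_x$ and $u=e^\xi+e^{2\xi}$, the symmetry $u_{xx}$ is not a combination of $u_c$ and $u_k$. The next two failures occur for nonlinear dispersive equations, and adding wave parameters does not repair them.

**Theorem 6.** *(a) The Sharma–Tasso–Olver equation has a real periodic one-wave on which $\tau_1$ is not a combination of parameter derivatives of any family of one-waves.*

*(b) The KdV equation has a real-analytic family of periodic two-waves, with free wave numbers and frequencies, on which $\tau_1$ is not a combination of parameter derivatives of any family of periodic two-waves.*

*Proof.* (a) The equation and its recursion operator are

$$v_t=(v_{xx}+3vv_x+v^3)_x,\qquad \Phi=\partial_x+v+v_x\partial_x^{-1}.$$

If $f_t=f_{xxx}$, then $v=f_x/f$ is a solution. Take

$$f=1+a\cos\theta,\qquad \theta=px-p^3t+c,\qquad 0<a<1,\quad p\neq0.$$

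Up to a multiple of $v_x$, we have $\Phi(g/f)_x=(g_x/f)_x$. The symmetry $\tau_0=3tv_t+xv_x+v$ corresponds to $g=3tf_{xxx}+xf_x$. Using $f_{xx}=-p^2(f-1)$, we find

$$\tau_1=p^3(x-3p^2t)\,(1/f)_\theta+\text{a function of }\theta.$$

Along each line $\theta=\text{const}$, this is linear in $t$ with slope $-2p^5(1/f)_\theta$. The slope is a nonzero odd function of $\theta$.

For a parameter derivative of any family of one-waves through $v$, the corresponding slope is a constant multiple of $v_\theta$. This is an even function of $\theta$, so the two cannot agree.

(b) Apply Theorem 4 to $u_t=u_{xxx}+6uu_x$, with $n=3$, $b=0$ and the flows of orders $7,5,3,1$.

Every $k$ with distinct nonzero $k_i^2$ is admissible. Indeed, the matrix is of Vandermonde type, and $Q_0(\kappa)=\kappa\prod(\kappa^2-k_i^2)$. If all $d_j(l)$ vanish, then $l\cdot k\in\{0,\pm k_1,\pm k_2,\pm k_3\}$ and $l_i=Q_i(l\cdot k)$, so $l$ is resonant.

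Step 1 of the proof of Theorem 4 gives

$$W=-\sum_i\frac{y_i^2+z_i^2}{k_i^2}-2\sum_{i<j}\frac{(y_i-z_i)(y_j-z_j)}{k_ik_j}+\cdots,\qquad \omega_i=k_i^3-\frac{6m_i}{k_i}+O(|m|^2).$$

Put $k=\mathrm ip$ and $\omega=\mathrm i\nu$, with $p$ near $(1,2,3)$. Then $\nu_i=-p_i^3+6m_i/p_i+O(|m|^2)$, so $(p,\nu)$ are local coordinates in place of $(p,m)$. Impose

$$p_3=4p_2-5p_1,\qquad \nu_3=4\nu_2-5\nu_1 .$$

At $p=(1,2,3)$, the first relation holds and the second reads $m_3=6m_2-15m_1+O(|m|^2)$. This has arbitrarily small positive solutions. Near one of them, set

$$y_i=\bar z_i=\sqrt{m_i}\,e^{\mathrm i\theta_i},\qquad \theta_3=4\theta_2-5\theta_1.$$

We obtain a real periodic two-wave in $(\theta_1,\theta_2)$, with $p_1,p_2,\nu_1,\nu_2$ free. Since $p_1\nu_2-p_2\nu_1$ is close to $-6$, it is doubly periodic in $(x,t)$, and its two phase derivatives span the same space as $K_0=u_x$ and $K_1=u_t$.

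On this two-torus, the three functions $\partial_iU/\sqrt{m_i}=2\mathrm i\sin\theta_i+O(|m|^{1/2})$ are independent. By (8), so are $K_0,K_1,K_2$. Now

$$\tau_1=3tK_2+xK_1+2K_0\,\partial_x^{-1}u+4u_{xx}+8u^2,$$

and the potential $\partial_x^{-1}u$ is a linear function plus a periodic one. So the periodic coefficient of $t$ in $\tau_1$ is $3K_2+\text{const}\cdot K_0$.

For a parameter derivative of any family of periodic two-waves through $u$, the coefficient of $t$ lies in the span of the two phase derivatives. That span does not contain $K_2$, which proves (b). ∎

## 8. Conclusions and discussions

For nonresonant $n$-waves with a linear limit, the conjecture reduces to one test: the growing terms of a symmetry must be phase translations. Solitons, breathers and complexitons always pass this test. Periodic waves pass it in reversible or conservative local hierarchies, and for reversible scalar hierarchies the symmetries themselves produce these waves.

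The counterexamples show two ways in which the test can fail. In Theorem 6(a), the Burgers flow changes the amplitude of the wave. In Theorem 6(b), the two-wave is a locked three-wave, and a higher flow shifts the hidden phase. In each case $\tau_1$ contains that flow multiplied by $x$ or $t$. Finite rank, which is the weaker statement in Theorem 5, still holds for the family in Theorem 6(b).

Two questions remain. Theorem 5 assumes free frequencies, and we do not know whether free wave numbers alone suffice for a general system (10). Theorem 4 is proved only for scalar equations; an extension to systems would need a matrix version of (9).
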